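\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The size of universal binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least number $u(n)$ of leaves in a rooted binary tree which contains every rooted binary tree with $n$ leaves as a topological minor. The best previous bounds are $n^{\rho-o(1)}\le u(n)=O(n^{1.894})$, where $\rho=1.7286\ldots$ solves $\zeta(\rho)=2$. We show that neither exponent is the correct one.

An explicit construction gives $u(n)=O(n^{1.881})$. It uses pairs of universal trees whose outgrowths have sizes on two different dyadic scales. In the other direction, we prove that $u(n)=\Omega(n^{\rho+\delta})$ for some $\delta>0$. Both bounds carry over to the smallest tree which contains all trees on $n$ vertices as minors. The exact exponent remains open.
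\end{abstract}

\maketitle

\section{Introduction}

Trees which contain all small trees arise in graph theory \cite{bodini}, in algebraic complexity \cite{hwy}, in the design of labeling schemes \cite{gklps} and in phylogenetics \cite{clifton}. In this paper we consider rooted binary trees with no order on the children. A tree $H$ \emph{contains} $T$ if some set of leaves of $H$ spans a subdivision of $T$. We denote by $u(n)$ the least number of leaves in a tree which contains every tree with $n$ leaves.

The order of growth of $u(n)$ is an open problem. To our knowledge the best bounds are those of Gawrychowski, Kuhn, \L opusza\'nski, Panagiotou and Su \cite{gklps}, see also \cite{gl}:
\begin{equation}\label{known}
 n^{\rho-o(1)}\le u(n)=O(n^{1.894}).
\end{equation}
Here $\rho=1.7286\ldots$ is the solution $\rho>1$ of $\zeta(\rho)=2$. Each of the two exponents comes from a natural recursion, and one may ask whether either recursion gives the truth. Our main results show that neither does.

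\begin{theorem}\label{th:upper}
For all $n\ge1$ we have $u(n)\le 512\,(n+1)^{1.881}$.
\end{theorem}

\begin{theorem}\label{th:lower}
There is a $\delta>0$ such that $u(n)=\Omega(n^{\rho+\delta})$.
\end{theorem}

We do not determine the exponent. The number $\delta$ which comes out of the proof is very small and we do not compute it.

The construction can be described informally as follows. A universal tree consists of a path, the \emph{spine}, to which smaller universal trees, the \emph{outgrowths}, are attached. Roughly speaking, a tree $T$ which is not contained in it must have subtrees which are too large for certain outgrowths. We build two universal trees in which the relevant outgrowth sizes belong to $\{q2^k\}$ and to $\{3q2^k\}$ respectively. A subtree of $T$ cannot be just large enough on both scales. Every tree which avoids both universal trees is therefore larger, by a constant factor, than either of them guarantees separately. Using such a pair at every level of a recursion lowers the exponent.

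For the lower bound we start from an iterated caterpillar and enlarge it at its leaves, by amounts which depend on the host tree. The enlargements are measured in an $\ell^{1/\eps}$ norm with random coefficients. This leads to a quantity which is subadditive over the two branches of the host.

\subsection{Relation to earlier work}
Bodini \cite{bodini} studied the smallest tree which contains all trees on $n$ vertices as minors, and placed its size between $\Omega(n\log n)$ and $O(n^{1.985})$. His problem is equivalent to ours up to constant factors in $n$ and in the size, see Section \ref{s:cons}. Hrube\v{s}, Wigderson and Yehudayoff \cite{hwy} posed the problem for ordered binary trees and gave a construction of size $O(n^4)$. The ordered version was also studied in \cite{gl,dks}, and a variant for series-parallel Boolean functions in \cite{ycw}. We do not treat these versions.

The tree of \cite{gklps,gl} has a spine which can absorb subtrees of total size $(1-\alpha)n$. The spine ends in two universal trees, for sizes $\alpha n$ and $n/2$. The resulting size is $O(n^c)$ whenever $c>1$ and
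\begin{equation}\label{old}
 \frac{(1-\alpha)^c}{1-2^{1-c}}+\alpha^c+2^{-c}\le 1 .
\end{equation}
The best choice, $\alpha\approx0.704$, gives $c=1.893\ldots$. We keep this general shape, and we keep the dyadic arrangement of the outgrowths, which goes back to \cite{ycw,hwy}. The new ingredient is Theorem \ref{th:pair}, which lets the two trees at the end of the spine share their task.

The lower bound in \eqref{known} follows from the inequality $u(n)\ge1+\sum_{s\ge2}u(\lfloor n/s\rfloor)$, which is proved in \cite{gklps,gl} by substituting caterpillars for leaves. Iterating that substitution gives the trees which we use in Section \ref{s:lower}. Our induction over the branches of the host resembles Pajor's proof of the Sauer--Shelah lemma \cite{pajor}.

\subsection{Outline}
Section \ref{s:trees} contains the definitions and the construction. In Section \ref{s:split} we describe the first split of a tree which avoids one of our building blocks. This is used in Section \ref{s:upper} to obtain Theorem \ref{th:upper}. Section \ref{s:lower}, which does not depend on the construction, is devoted to Theorem \ref{th:lower}, and Section \ref{s:cons} gives two consequences. The recursion for the size of the construction is solved in Appendix \ref{a:size}, and the longer proofs are given in Appendix \ref{a:proofs}.

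\section{Binary trees}\label{s:trees}

Except in Section \ref{s:cons}, a \emph{tree} is a finite rooted tree in which every vertex has zero or two children. The children are not ordered. We write $|T|$ for the number of leaves of $T$ and $\bullet$ for the tree with one vertex. The tree $T_1\ast T_2$ has a new root whose children are the roots of $T_1$ and $T_2$, and we call $T_1$ and $T_2$ its \emph{branches}.

An \emph{embedding} of $T$ in $H$ is an injection of the vertices which sends leaves to leaves and preserves nearest common ancestors. If there is one we say that $H$ \emph{contains} $T$, and otherwise that $T$ \emph{avoids} $H$. Every tree contains $\bullet$. An embedding of $T_1\ast T_2$ in $A\ast B$ is an embedding in $A$, an embedding in $B$, or a pair of embeddings of one branch in $A$ and of the other branch in $B$.

For real $x>0$ we call $H$ \emph{$x$-universal} if every tree which avoids $H$ has at least $x$ leaves. Let $F$ be the complete binary tree of height $6$, which has $64$ leaves. It is $8$-universal, since a tree with at most $7$ leaves has height at most $6$.

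By a power of two we mean one of $1,2,4,\ldots$. For an integer $i\ge1$ let $r(i)$ be the smallest power of two which does not divide $i$. For integers $0\le j<k$ put
\[
 d(j,k)=\max\big(\{1\}\cup\{r(i):j<i<k\}\big).
\]
This is a power of two which divides no integer strictly between $j$ and $k$. Hence
\begin{equation}\label{gap}
 d(j,k)\ge k-j .
\end{equation}

\subsection{The construction}
Let $M=\{4,6,8,12,16,24,\ldots\}$ be the set of the numbers $2^k$ and $3\cdot2^{k-1}$ with $k\ge2$. For $p\in M$ let $p^+$ be the next element of $M$. Then $p^+\le3p/2$, and $p^+/2$ is an integer with $3\le p^+/2<p$.

We define trees $S_q(t)$, for real $0<q\le1$ and integers $t\ge3$, together with trees $U(x)$, for real $x>0$. Put $S_q(3)=S_q(4)=F$, and for $t\ge4$ let
\begin{equation}\label{defS}
 S_q(t+1)=S_q(t)\ast X_q(t),\qquad
 X_q(t)=\begin{cases} S_q(t^+/2)&\text{if }t\in M,\\ U(q\,r(t))&\text{if }t\notin M.\end{cases}
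\end{equation}
For $x\le8$ put $U(x)=F$. For $x>8$ write $x=2qN$, where $N\ge8$ is a power of two and $1/2<q\le1$, and let
\begin{equation}\label{defU}
\begin{aligned}
 V(1)&=S_q(N)\ast S_{3q/4}(3N/2),\\
 V(i+1)&=V(i)\ast U\big(\tfrac34q\,r(i)\big),\qquad 1\le i<N,\\
 U(x)&=V(N).
\end{aligned}
\end{equation}

We have $r(i)\le N$ for $i<N$. If $t\ge4$ and $t\notin M$, then the odd part of $t$ is at least $5$, so $r(t)\le2t/5$. It follows that every $U(y)$ which is called for in the definition of $U(x)$, directly or through \eqref{defS}, satisfies
\begin{equation}\label{range}
 3/4\le y\le 3x/8 .
\end{equation}
In particular the recursion is well founded.

\section{The first split}\label{s:split}

In this section and in Theorem \ref{th:pair} we make the following assumption, which will later be supplied by an induction hypothesis.
\begin{itemize}
\item[(A)] Each tree $U(y)$ which is called for by \eqref{defS}, for the trees $S_q(t)$ under consideration, is $y$-universal.
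\end{itemize}

\begin{proposition}\label{p:split}
Assume {\rm(A)}. Let $t\ge5$ and let $T$ avoid $S_q(t)$. Then $T\ne\bullet$, and there is an integer $t'$ with $3\le t'<t$ such that one of the following holds.
\begin{itemize}
\item[(a)] We have $t'\ge2t/3$. One branch of $T$, called the \emph{main branch}, avoids $S_q(t')$. The other branch has at least $qd$ leaves, where $d\ge t-t'$ is a power of two.
\item[(b)] We have $t'\ge t/2$, and both branches of $T$ avoid $S_q(t')$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly $T\ne\bullet$. Choose $p\in M$ with $p<t\le p^+$. If both branches avoid $X_q(p)$, then (b) holds with $t'=p^+/2$.

Otherwise let $t'$ be the largest integer in $[p,t)$ such that $X_q(t')$ contains a branch of $T$. Call this branch $T_1$ and the other one $T_2$. Then $t'\ge p\ge2t/3$. The tree $T_2$ avoids $S_q(t')$, since otherwise $T$ would be contained in $S_q(t'+1)$ and hence in $S_q(t)$. If $t'<i<t$, then $i\notin M$ and $T_1$ avoids $X_q(i)=U(q\,r(i))$, so $|T_1|\ge q\,r(i)$. Also $|T_1|\ge1\ge q$. Thus $|T_1|\ge q\,d(t',t)$, and (a) follows from \eqref{gap}.
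\end{proof}

\begin{proposition}\label{p:single}
Assume {\rm(A)}. Then $S_q(t)$ is $qt$-universal.
\end{proposition}

\begin{proof}
This is clear for $t\le4$. For $t\ge5$ we use induction on $t$. If $T$ avoids $S_q(t)$, then $|T|\ge qt'+qd\ge qt$ in case (a), and $|T|\ge2qt'\ge qt$ in case (b).
\end{proof}

\section{The upper bound}\label{s:upper}

By Proposition \ref{p:single}, a tree which avoids both $S_q(s)$ and $S_{3q/4}(t)$ has at least $q\max\{s,3t/4\}$ leaves. The next theorem gives more than this whenever $s<t<2s$.

\begin{theorem}\label{th:pair}
Assume {\rm(A)}. Let $0<q\le1$ and $s,t\ge3$. If $T$ avoids both $S_q(s)$ and $S_{3q/4}(t)$, then
\[
 |T|\ge q\,\frac{s+t}{2}.
\]
\end{theorem}

The proof is in Appendix \ref{a:proofs}. The two scales enter it through the inequality
\begin{equation}\label{scales}
 \max\{d,\tfrac34d'\}\ge\frac{d+d'}2\qquad\text{for powers of two }d,d',
\end{equation}
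which holds because either $d'\le d$ or $d'\ge2d$.

Consider the two branches of $V(1)$ in \eqref{defU}. The first is $(x/2)$-universal and the second is $(9x/16)$-universal. By Theorem \ref{th:pair}, every tree with fewer than $5qN/4=5x/8$ leaves is contained in at least one of them. The rest of the spine of $U(x)$ supplies the missing $3x/8$.

\begin{proposition}\label{p:univ}
For every $x>0$ the tree $U(x)$ is $x$-universal.
\end{proposition}

\begin{proposition}\label{p:size}
For every $x\ge3/4$ we have $|U(x)|\le512\,x^{1.881}$.
\end{proposition}

These are proved in Appendices \ref{a:proofs} and \ref{a:size} respectively. Theorem \ref{th:upper} follows by taking $x=n+1$.

\section{The lower bound}\label{s:lower}

Fix a tree $H$ which contains all trees with $n\ge2$ leaves, and hence all smaller trees. Let $0<\eps<1/2$ be a small constant, independent of $n$ and $H$, and put
\begin{equation}\label{param}
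 \varphi(v)=v^\eps,\qquad L=\lfloor\eps^{-2}\rfloor,\qquad \mu_s=(e^{0.72}s)^{-\eps}\quad(2\le s\le L).
\end{equation}

\subsection{Obstructions}
At each internal vertex of $H$ mark the edge to one child of greatest height. The marked edges divide the vertices into paths, each of which ends in a leaf. Let $w(v)$ be the number of vertices on the path which ends in the leaf $v$. Then
\begin{equation}\label{total}
 \sum_v w(v)=2|H|-1 .
\end{equation}
By a \emph{subtree} of $H$ we mean a vertex together with all its descendants. Its leaves keep their weights.

A \emph{priced tree} is a tree $Q$ with a number $\pi_\ell>0$ at each leaf $\ell$. A vector $y=(y_\ell)$ of nonnegative reals is an \emph{obstruction} for a subtree $A$ of $H$ if no embedding $f$ of $Q$ in $A$ satisfies $y_\ell<w(f(\ell))$ for all $\ell$. Increasing the coordinates of an obstruction gives an obstruction. Define
\[
 Z_A(Q)=\inf\Big\{\sum_\ell\pi_\ell\,y_\ell^{1/\eps}:\ y\text{ is an obstruction for }A\Big\}.
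\]
This is finite and nondecreasing in each price, and it is zero if $Q$ avoids $A$.

\begin{lemma}\label{l:holder}
If $Q$ is a priced tree with $|Q|\le n/2$, then
\[
 \varphi(Z_H(Q))\ge\frac n2\Big(\sum_\ell\pi_\ell^{-\eps/(1-\eps)}\Big)^{\eps-1}.
\]
\end{lemma}

\begin{proof}
Let $y$ be an obstruction for $H$. Form $T$ from $Q$ by replacing each leaf $\ell$ with the caterpillar $(\cdots((\bullet\ast\bullet)\ast\bullet)\cdots)\ast\bullet$ with $\lfloor y_\ell\rfloor+1$ leaves. Suppose that $f$ embeds $T$ in $H$. Then the marked path going down from $f(\ell)$ has more than $y_\ell$ vertices. Moving each $f(\ell)$ to the end of that path gives an embedding of $Q$ of the forbidden kind. Hence $T$ avoids $H$, so $|Q|+\sum_\ell y_\ell>n$. By H\"older's inequality,
\[
 \frac n2\le\sum_\ell y_\ell\le\Big(\sum_\ell\pi_\ell\,y_\ell^{1/\eps}\Big)^{\eps}\Big(\sum_\ell\pi_\ell^{-\eps/(1-\eps)}\Big)^{1-\eps}.\qedhere
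\]
\end{proof}

\subsection{Caterpillars with random prices}
Let $\xi$ be a random variable with $\mathbb P(\xi>v)=\min\{1,1/v\}$ for $v>0$. For every finite word $\sigma$ over $\{2,\ldots,L\}$ we define a random priced tree $P_\sigma$. The empty word gives $\bullet$ with price $1$. Given $P_\sigma$, take fresh independent copies $\xi_2,\ldots,\xi_L$ of $\xi$ and put
\begin{equation}\label{defQ}
 Q_1=P_\sigma,\qquad Q_s=Q_{s-1}\ast(\xi_sP_\sigma),\qquad P_{s\sigma}=Q_s\qquad(2\le s\le L).
\end{equation}
Here $\xi_sP_\sigma$ is a copy of $P_\sigma$ with all its prices multiplied by $\xi_s$. If $\sigma=s_1\cdots s_k$, then $|P_\sigma|=\prod_i s_i$, and we write $\mu(\sigma)=\prod_i\mu_{s_i}$. For a subtree $A$ of $H$ define
\[
 \Psi(A)=\sum_\sigma\mu(\sigma)\,\E\,\varphi\big(Z_A(P_\sigma)\big).
\]
Only finitely many terms are nonzero. If $A$ is a single leaf $v$, then $\Psi(A)=w(v)$.

The weights $\mu_s$ are chosen to make the following inequality true.

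\begin{lemma}\label{l:main}
If $\eps$ is small enough, then for all sequences $a_1\ge\cdots\ge a_L\ge0$ and $b_1\ge\cdots\ge b_L\ge0$ with $a_1\ge b_1$,
\begin{multline*}
 \sum_{s=2}^L\mu_s\Big[\E\,\varphi\big(b_{s-1}+\min\{a_{s-1},\,a_s+b_1\xi\}\big)-\varphi(a_s+b_s)\Big]\\
 \le\varphi(a_1)+\varphi(b_1)-\varphi(a_1+b_1).
\end{multline*}
\end{lemma}

\begin{proposition}\label{p:sub}
If $\eps$ is small enough, then $\Psi(A\ast B)\le\Psi(A)+\Psi(B)$ for every subtree $A\ast B$ of $H$.
\end{proposition}

Both statements are proved in Appendix \ref{a:proofs}. We now deduce the lower bound.

\begin{proof}[Proof of Theorem \ref{th:lower}]
Proposition \ref{p:sub} and \eqref{total} give $\Psi(H)\le2|H|$. Since $\E\,\xi^{-\eps/(1-\eps)}=1-\eps$, the prices of $P_\sigma$, for $\sigma=s_1\cdots s_k$, satisfy
\[
 \E\sum_\ell\pi_\ell^{-\eps/(1-\eps)}=\prod_{i=1}^k\big(s_i-\eps(s_i-1)\big).
\]
Put $\nu_s=\mu_s(s-\eps(s-1))^{\eps-1}$ and $\nu(\sigma)=\prod_i\nu_{s_i}$. By Lemma \ref{l:holder} and Jensen's inequality,
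\begin{equation}\label{count}
 2|H|\ge\frac n2\,g(n/2),\qquad\text{where}\quad g(x)=\sum_{\sigma:\,|P_\sigma|\le x}\nu(\sigma).
\end{equation}
From \eqref{param} we get
\[
 s\nu_s=e^{-0.72\eps}\big(1-\eps(1-1/s)\big)^{\eps-1}\ge1+\eps(0.28-1/s)-\eps^2 .
\]
Since $\sum_{s\ge2}s^{-\rho}=1$ and $\sum_{s>L}s^{-\rho}=O(\eps^{2\rho-2})=o(\eps)$, it follows that
\[
 \sum_{s=2}^L\nu_s\,s^{1-\rho}\ge1+\eps\big(1.28-\zeta(\rho+1)\big)-o(\eps).
\]
Now $\zeta(\rho+1)<\zeta(2.7)<1.275$, so the right hand side exceeds $1$ for small $\eps$. Fix such an $\eps$, and choose $c>\rho$ with $\sum_{s=2}^L\nu_ss^{1-c}\ge1$.

We have $g(x)\ge1$ for $x\ge1$ and $g(x)\ge\sum_{s=2}^L\nu_s\,g(x/s)$ for $x\ge L$. By induction, $g(x)\ge(x/L)^{c-1}$ for all $x\ge1$. Hence \eqref{count} gives $|H|=\Omega(n^c)$.
\end{proof}

\section{Minors and labeling schemes}\label{s:cons}

Let $m(n)$ be the least number of vertices in an unrooted tree, with arbitrary degrees, which has every tree on $n$ vertices as a minor. This is the problem studied in \cite{bodini}.

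\begin{corollary}
We have $m(n)=O(n^{1.881})$ and $m(n)=\Omega(n^{\rho+\delta})$.
\end{corollary}

\begin{proof}
Root a given tree on $n$ vertices. Replace each vertex having $k$ children by a caterpillar with $k+1$ leaves, and use $k$ of these leaves as the roots of the caterpillars of the children. This gives a binary tree with $n$ leaves which has the given tree as a minor. Hence $m(n)\le2u(n)$.

Conversely, let $G$ attain $m(n)$ and root it anywhere. Let $T$ be a binary tree with $\lfloor n/4\rfloor$ leaves, and join the roots of two copies of $T$ by an edge. The result has at most $n$ vertices and maximum degree at most $3$, so $G$ has a subdivision of it as a subgraph. The vertex of this subgraph which is closest to the root of $G$ lies outside one of the two copies, and that copy is then embedded as a rooted tree. Splitting the vertices of $G$ with more than two children and suppressing those with one child preserves such embeddings. Hence $m(n)\ge u(\lfloor n/4\rfloor)$.
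\end{proof}

A \emph{nearest common ancestor labeling scheme} gives distinct labels to the vertices of a tree, in such a way that the labels of two vertices determine the label of their nearest common ancestor. For binary trees, labels of $2.585\log_2n+O(1)$ bits were obtained in \cite{ahl}, and labels of $1.894\log_2n+O(1)$ bits in \cite{gklps,gl}.

\begin{corollary}
Rooted trees on $n$ vertices in which each vertex has at most two children admit such a scheme with labels of $1.881\log_2n+O(1)$ bits.
\end{corollary}

\begin{proof}
The vertices of such a tree are the internal vertices of a binary tree with $n+1$ leaves. As in \cite{gl}, embed this tree in $U(n+2)$ and label each vertex by the index of its image.
\end{proof}

\section{Conclusions}

We showed that $u(n)$ lies between $\Omega(n^{\rho+\delta})$ and $O(n^{1.881})$. Thus both the recursion behind \eqref{old} and the count of iterated caterpillars are off by a power of $n$. The gap which remains is wide, and we have no reason to think that either of our bounds is sharp.

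In our construction the gain from Theorem \ref{th:pair} is used once in each $U(x)$, and not along the spines of the trees $S_q(t)$. Using it there would require a version of the theorem for many trees at once, which we do not have. It would also be interesting to adapt the two arguments to topological minors of rooted trees with unbounded degrees, which is the other problem treated in \cite{gklps}.

\appendix

\section{Solution of the size recursion}\label{a:size}

Here we prove Proposition \ref{p:size}. Put
\[
 c=1.881,\qquad C=512,\qquad z=2^{-c},\qquad K=\frac1{1-2z},\qquad D=1-3z+z^2 .
\]
The numbers $\beta=1/D$ and $\gamma=(2-z)/D$ are larger than $1$ and satisfy
\begin{equation}\label{linear}
 \beta=z\gamma+z\beta+1,\qquad \gamma=\beta+z\gamma+1 .
\end{equation}

The bound $|U(x)|\le Cx^c$ is clear for $3/4\le x\le8$. Let $x>8$ and assume the bound for all $y$ in the range \eqref{range}. Let $\ell$ be a power of two. Strictly between two consecutive multiples of $\ell$, the function $r$ takes the value $\ell/2^j$ exactly $2^j$ times, for $0\le j<\log_2\ell$. The sum of $r(i)^c$ over such an interval is therefore at most $K\ell^c$.

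We claim that, for $3/8\le q\le1$ and $\ell$ a power of two, the trees $S_q(3\ell)$ and $S_q(4\ell)$ which occur in the definition of $U(x)$ satisfy
\begin{equation}\label{sizeS}
 |S_q(3\ell)|\le CK\beta(q\ell)^c,\qquad |S_q(4\ell)|\le CK\gamma(q\ell)^c .
\end{equation}
For $\ell=1$ this holds because $Cq^c\ge72>|F|$. For $\ell\ge2$ the numbers $2\ell,3\ell,4\ell$ are consecutive elements of $M$, so \eqref{defS} gives
\begin{align*}
 |S_q(3\ell)|&\le|S_q(2\ell)|+|S_q(3\ell/2)|+CK(q\ell)^c,\\
 |S_q(4\ell)|&\le|S_q(3\ell)|+|S_q(2\ell)|+CK(q\ell)^c .
\end{align*}
Now \eqref{sizeS} follows from \eqref{linear} by induction on $\ell$.

We apply \eqref{sizeS} to the two branches of $V(1)$, with $\ell=N/4$ and $\ell=N/2$, and add the outgrowths in \eqref{defU}. Since $D+z=(1-z)^2$, we find that
\[
 \frac{|U(x)|}{Cx^c}\le K\Big(\gamma\big(\tfrac18\big)^c+\beta\big(\tfrac3{16}\big)^c+\big(\tfrac38\big)^c\Big)
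 =\frac{z^3\big(2-z+3^c(1-z)^2\big)}{(1-2z)(1-3z+z^2)} .
\]
We have $0.271495<z<0.271496$ and $3^c<7.89706$. The numerator is thus less than $0.020012\cdot5.91963<0.118464$, and the denominator is greater than $0.457008\cdot0.259222>0.118466$. The ratio is less than $1$, which completes the induction.\qed

\section{Remaining proofs}\label{a:proofs}

\begin{proof}[Proof of Theorem \ref{th:pair}]
Write $\|T\|=|T|/q$. We use induction on $|T|$, for all $s$ and $t$ at once. By Proposition \ref{p:single} we have $\|T\|\ge\max\{s,3t/4\}$, which suffices if $t\le s$ or $t\ge2s$. If $s<t<2s$ and $s\le4$, then $T$ avoids $F$ and $\|T\|\ge8>(s+t)/2$. So assume that $s,t\ge5$.

Apply Proposition \ref{p:split} to $S_q(s)$ and to $S_{3q/4}(t)$. This gives integers $s'$ and $t'$ and, in case (a), powers of two $d$ and $d'$ respectively. The following cases cover all possibilities.

\smallskip\noindent\emph{Case 1: {\rm(a)} holds for both trees, with the same main branch $T_2$.} The other branch $T_1$ satisfies $\|T_1\|\ge\max\{d,3d'/4\}$. By \eqref{scales} this is at least $(s-s'+t-t')/2$. The induction hypothesis gives $\|T_2\|\ge(s'+t')/2$, and we add the two bounds.

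\smallskip\noindent\emph{Case 2: {\rm(a)} holds for $S_{3q/4}(t)$ with main branch $T_2$, and for $S_q(s)$ either {\rm(b)} holds or {\rm(a)} holds with the other branch $T_1$ as main branch.} Then $T_1$ avoids $S_q(s')$. Proposition \ref{p:single} gives $\|T_1\|\ge s'\ge s/2$ and $\|T_2\|\ge3t'/4\ge t/2$.

\smallskip\noindent\emph{Case 3: {\rm(a)} holds for $S_q(s)$ with main branch $T_2$, and {\rm(b)} holds for $S_{3q/4}(t)$.} Proposition \ref{p:single} gives $\|T_1\|\ge3t'/4$ and $\|T_2\|\ge s'$. The induction hypothesis gives $\|T_2\|\ge(s'+t')/2$. Averaging the two bounds on $\|T_2\|$, we get
\[
 \|T\|\ge\frac{3t'}4+\frac{3s'+t'}4=\frac{3s'}4+t'\ge\frac{s+t}2 .
\]

\smallskip\noindent\emph{Case 4: {\rm(b)} holds for both trees.} The induction hypothesis applies to each branch, so $\|T\|\ge s'+t'\ge(s+t)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:univ}]
The statement is clear for $x\le8$. Let $x=2qN>8$ and assume it for all $y\le3x/8$. By \eqref{range}, assumption (A) then holds for both branches of $V(1)$. Put $q'=3q/4$, so that $q'N=3x/8$. We show by induction on $i$ that
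\begin{equation}\label{claimV}
 T\text{ avoids }V(i)\quad\Longrightarrow\quad|T|\ge\frac{5x}8+q'i\qquad(1\le i\le N).
\end{equation}
The case $i=N$ is the proposition.

Let $T$ avoid $V(i)$. Suppose first that $U(q'r(j))$ contains a branch of $T$ for some $1\le j<i$. Take the largest such $j$, call this branch $T_1$ and call the other one $T_2$. Then $T_2$ avoids $V(j)$, so $|T_2|\ge5x/8+q'j$. The tree $T_1$ avoids $U(q'r(k))$ for $j<k<i$, so $|T_1|\ge q'd(j,i)\ge q'(i-j)$. This gives \eqref{claimV}.

Now suppose that there is no such $j$, as is always the case for $i=1$. Then each branch has at least $q'd(0,i)\ge q'i$ leaves. If both have at least $x/2$ leaves, then $|T|\ge x$ and we are done. Otherwise some branch $T_1$ has fewer than $x/2$ leaves. By Proposition \ref{p:single} it is contained in both branches of $V(1)$. Since $T$ avoids $V(1)$, the other branch $T_2$ must avoid both of them. Theorem \ref{th:pair} gives $|T_2|\ge5x/8$, and \eqref{claimV} follows.
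\end{proof}

The proof of Lemma \ref{l:main} rests on an estimate for an integral. Given $S\ge2$ and points $1\le y_1\le\cdots\le y_{S-1}$, put $y_S=\infty$ and
\begin{equation}\label{defp}
 p(v)=\min\Big\{1,\frac1{v-y_i}\Big\}\qquad\text{for }y_i<v\le y_{i+1}.
\end{equation}

\begin{lemma}\label{l:integral}
For all such points,
\begin{equation}\label{int0}
 I:=\int_{y_1}^\infty p(v)\,\frac{dv}v\le\ln S+0.714 .
\end{equation}
Moreover, if $\eps$ is small enough, then for all $2\le S\le L$ and all such points,
\begin{equation}\label{int1}
 \int_{y_1}^\infty p(v)\varphi'(v)\,dv\le\eps(\ln S+0.715).
\end{equation}
\end{lemma}

\begin{proof}
Translating all the points to the left increases $I$, so assume that $y_1=1$. Next replace $y_i$ by $\max\{y_i,y_{i-1}+1\}$, successively for $i=2,\ldots,S-1$. This does not decrease $p(v)$ for any $v$. Indeed, the last point below $v$ either stays below $v$, or it is moved to $v$ or beyond, and then $v$ lies within a run of points at unit distances. So we may assume that all gaps are at least $1$.

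Put $\theta_i=1/y_i$, so that $\theta_1=1$ and $\theta_S=0$. Direct integration gives
\[
 I=\sum_{i=1}^{S-1}\Big[(1+\theta_i)\ln(1+\theta_i)+\theta_i\ln\frac{\theta_i-\theta_{i+1}}{\theta_i^2}\Big].
\]
Let $c_1,\ldots,c_{S-1}>0$. The inequality $\ln v\le v-1$, at $v=c_i(\theta_i-\theta_{i+1})/\theta_i$, yields
\[
 \theta_i\ln\frac{\theta_i-\theta_{i+1}}{\theta_i^2}\le c_i(\theta_i-\theta_{i+1})-\theta_i-\theta_i\ln(c_i\theta_i).
\]
We sum by parts and write $\kappa_i=c_i\,e^{1-c_i+c_{i-1}}$. Then
\[
 I\le\ln4+c_1-1-\ln c_1+\sum_{i=2}^{S-1}\big[(1+\theta_i)\ln(1+\theta_i)-\theta_i\ln(\kappa_i\theta_i)\big].
\]
If $\kappa_i>1$, the last bracket is concave in $\theta_i$ and is largest at $\theta_i=1/(\kappa_i-1)$. Hence, if all $\kappa_i>1$,
\begin{equation}\label{dual}
 I\le\ln4+c_1-1-\ln c_1+\sum_{i=2}^{S-1}\ln\frac{\kappa_i}{\kappa_i-1}.
\end{equation}

For $S=2$ take $c_1=1$, which gives $I\le\ln4<\ln2+0.694$. For $S=3$ take $c_1=c_2=4/3$, which gives $I<\ln3+0.657$. For $S\ge4$ let $J=\lfloor S/2\rfloor$ and $c_i=\min\{i+1,J\}$. Then $\kappa_i=i+1$ for $2\le i<J$ and $\kappa_i=eJ$ for $i\ge J$, so \eqref{dual} reads
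\[
 I\le1+\ln J-(S-J)\ln\Big(1-\frac1{eJ}\Big).
\]
The quantity $-J\ln(1-1/(eJ))$ decreases with $J$ and is less than $0.407$ at $J=2$. With $\lambda=S/J\in[2,5/2]$ we obtain $I-\ln S\le1-\ln\lambda+0.407(\lambda-1)$. The right hand side is convex in $\lambda$ and is less than $0.714$ at both endpoints. This proves \eqref{int0}.

For \eqref{int1}, recall that $\varphi'(v)=\eps v^{\eps-1}$ and let $R=\eps^{-10}$. The range $v\le R$ contributes at most $\eps R^\eps I$. By \eqref{int0} and $S\le\eps^{-2}$, this is at most $\eps(\ln S+0.714)+O(\eps^2\ln^2\eps)$. For $v>R$ in the $i$-th gap we have $v^{\eps-1}\le R^{-1/4}\max\{1,v-y_i\}^{-1/4}$. So each gap contributes at most $5\eps R^{-1/4}$ beyond $R$, and together they contribute at most $5\eps^{3/2}$. Both errors are $o(\eps)$, uniformly in $S$ and in the points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:main}]
If $b_1=0$, both sides vanish. Otherwise we may assume by homogeneity that $b_1=1$, so that $a_1\ge1$. Put $m_s=a_s+b_s$ and $a_s'=\min\{a_{s-1},a_s+\xi\}$, and define
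\[
 \Delta_1=\varphi(1+a_1)-\varphi(a_1),\qquad \Delta_s=\E\,\varphi(b_{s-1}+a_s')-\varphi(m_s)\quad(s\ge2).
\]
With $\mu_1=1$, we have to show that $\sum_{s=1}^L\mu_s\Delta_s\le1$. Note that $0\le\Delta_1\le\eps$ and
\begin{equation}\label{tele}
 0\le\Delta_s\le\varphi(m_{s-1})-\varphi(m_s)\qquad(s\ge2).
\end{equation}

We first estimate the partial sums $\Sigma_S=\Delta_1+\cdots+\Delta_S$ for $2\le S\le L$. We have
\[
 \sum_{s=2}^S\Delta_s=\varphi(1+a_1)-\varphi(m_S)-\sum_{s=2}^S\E\big[\varphi(b_{s-1}+a_{s-1})-\varphi(b_{s-1}+a_s')\big].
\]
Since $\varphi$ is concave, replacing $b_{s-1}$ by $1$ does not increase the brackets. Therefore
\[
 \sum_{s=2}^S\Delta_s\le\varphi(1+a_S)-\varphi(m_S)+\sum_{s=2}^S\E\big[\varphi(1+a_s')-\varphi(1+a_s)\big].
\]
Let $p$ be the function \eqref{defp} for the points $1+a_S\le\cdots\le1+a_2$. By the choice of the law of $\xi$, the last sum equals $\int_{1+a_S}^{1+a_1}p\,\varphi'$. For $v>1+a_1$ we have $p(v)\ge1/(v-1)$, and thus
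\[
 \Delta_1\le\eps(1+a_1)^\eps\ln\frac{1+a_1}{a_1}=\eps(1+a_1)^\eps\int_{1+a_1}^\infty\frac{dv}{v(v-1)}\le\int_{1+a_1}^\infty p\,\varphi' .
\]
Now \eqref{int1} gives
\begin{equation}\label{partial}
 \Sigma_S\le\varphi(1+a_S)-\varphi(m_S)+\eps(\ln S+0.715).
\end{equation}

Let $\eta=\eps\ln(1/\eps)$. The implied constants below are absolute. If $m_S>\eps$, then concavity gives
\[
 \varphi(1+a_S)-\varphi(m_S)\le\varphi(1+m_S)-\varphi(m_S)\le\varphi(1+\eps)-\varphi(\eps)=O(\eta),
\]
so $\Sigma_S=O(\eta)$. The same bound holds for $\Sigma_1$. In particular the lemma follows if $m_L>\eps$.

Otherwise let $S$ be the first index with $m_S\le\eps$. Then $S\ge2$, since $m_1\ge2$. By \eqref{tele} and \eqref{partial},
\[
 \Sigma_L\le\Sigma_S+\varphi(m_S)\le1+\eps^2+\eps(\ln S+0.715).
\]
The weights $\mu_s$ decrease, and both $1-\mu_S$ and $\Sigma_{S-1}$ are $O(\eta)$. Hence
\[
 \sum_{s=1}^L\mu_s\Delta_s\le\mu_S\Sigma_L+(1-\mu_S)\Sigma_{S-1}\le e^{-0.005\eps+\eps^2}+O(\eta^2),
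\]
which is less than $1$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sub}]
Fix a word $\sigma$ and condition on $P_\sigma$. With $Q_s$ as in \eqref{defQ}, put $a_s=Z_A(Q_s)$ and $b_s=Z_B(Q_s)$. The numbers $a_1$ and $b_1$ are now fixed, and by symmetry we may assume that $a_1\ge b_1$. An obstruction on $Q_{s-1}$, extended by zeros, is an obstruction on $Q_s$. Both sequences are therefore nonincreasing. We claim that
\begin{equation}\label{rec}
 Z_{A\ast B}(Q_s)\le b_{s-1}+\min\{a_{s-1},\,a_s+b_1\xi_s\}.
\end{equation}

Every embedding of $Q_s$ in $A\ast B$ places $Q_{s-1}$ inside $A$ or inside $B$. So the coordinatewise maximum of an obstruction on $Q_{s-1}$ for $A$ and one for $B$, extended by zeros, is an obstruction on $Q_s$ for $A\ast B$. This gives the bound $a_{s-1}+b_{s-1}$. Also, every embedding of $Q_s$ in $A\ast B$ lies inside $A$ or places one of the two branches inside $B$. So we may instead take the maximum of an obstruction on $Q_s$ for $A$, one on $Q_{s-1}$ for $B$, and one on $\xi_sP_\sigma$ for $B$. This gives the bound $a_s+b_{s-1}+b_1\xi_s$ and proves \eqref{rec}.

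Before applying Lemma \ref{l:main} we must remove the dependence between $a_s$ and $\xi_s$. This is done by the usual symmetrization from the proof of Chebyshev's association inequality. Condition also on $\xi_2,\ldots,\xi_{s-1}$. Then $a_s=h(\xi_s)$ for a nondecreasing function $h$, and $\psi(v)=\varphi(b_{s-1}+\min\{a_{s-1},v\})$ is a fixed concave function. Let $\xi$ be independent of all the prices. The differences $h(\xi_s)-h(\xi)$ and $\xi_s-\xi$ never have opposite signs, so concavity gives
\[
 \psi\big(h(\xi_s)+b_1\xi_s\big)+\psi\big(h(\xi)+b_1\xi\big)\le\psi\big(h(\xi_s)+b_1\xi\big)+\psi\big(h(\xi)+b_1\xi_s\big).
\]
Taking expectations, $\E\,\psi(a_s+b_1\xi_s)\le\E\,\psi(a_s+b_1\xi)$.

We combine this with \eqref{rec}, and apply Lemma \ref{l:main} for each value of $(\xi_2,\ldots,\xi_L)$. Write $\Gamma_\sigma=\E\,\varphi(Z_A(P_\sigma)+Z_B(P_\sigma))$. After averaging over $P_\sigma$ we obtain
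\begin{multline*}
 \sum_{s=2}^L\mu_s\big[\E\,\varphi(Z_{A\ast B}(P_{s\sigma}))-\Gamma_{s\sigma}\big]\\
 \le\E\,\varphi(Z_A(P_\sigma))+\E\,\varphi(Z_B(P_\sigma))-\Gamma_\sigma .
\end{multline*}
Multiply by $\mu(\sigma)$ and sum over $\sigma$. Each nonempty word occurs exactly once on the left. The corresponding term for the empty word is at most zero, because $Z_{A\ast B}(\bullet)\le Z_A(\bullet)+Z_B(\bullet)$, so we may add it to the left hand side. The result is
\[
 \Psi(A\ast B)-\sum_\sigma\mu(\sigma)\Gamma_\sigma\le\Psi(A)+\Psi(B)-\sum_\sigma\mu(\sigma)\Gamma_\sigma .\qedhere
\]
\end{proof}

\end{document}
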